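\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cN}{{\cal N}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\head}[1]{\medskip\noindent\underline{\textbf{#1}}\medskip}

\begin{document}

\begin{center}
{\large\bf Force Relations and Static Equilibria for Non-Extremal E2MD Black Holes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the force between non-extremal static black holes in Einstein gravity with a dilaton and two Maxwell fields, whose dilaton couplings are $a$ and $b$. The long-range force between extremal black holes is known to change sign at $ab=-1$. We show that the same locus decides whether black holes of non-zero temperature can stay at rest far from one another. For $ab\ge-1$ the long-range force coefficient obeys the sharp bound $F_{12}\le-4T_1S_1T_2S_2$, which has an analogue in every dimension. In four dimensions we construct exact multi-black-hole solutions at large separation, and prove that the tension in their struts is given at leading order by $F_{12}$. For every $ab<-1$ the struts can be removed. Any two non-proportional positive charge vectors are then carried by a static, asymptotically flat binary that is smooth on and outside two non-extremal horizons, and regular equilibria exist with any number of horizons. Static black hole uniqueness therefore fails throughout the repulsive range of couplings.
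\end{abstract}

\section{Introduction}

The competition between gravity and the other long-range forces has received much attention in connection with the Weak Gravity Conjecture \cite{wgc} and the Repulsive Force Conjecture \cite{palti,hrr}. Black holes offer a simple setting in which to examine it. In a theory with a massless scalar, two black holes at a large distance $L$ exert a force $F_{12}/L^2$ on each other, with
\begin{equation}\label{F12}
F_{12}=\vec Q_1\cdot\vec Q_2-M_1M_2-\Sigma_1\Sigma_2\,.
\end{equation}
Here $\vec Q_i$, $M_i$ and $\Sigma_i$ are the electric charges, masses and scalar charges, and positive $F_{12}$ means repulsion. Scalar charges of opposite sign repel, and they can occur in the Einstein-two-Maxwell-dilaton (E2MD) theory
\begin{equation}\label{lag}
{\cal L}=\sqrt{-g}\,\Big(R-2(\partial\phi)^2-e^{-2a\phi}F^2-e^{-2b\phi}\widetilde F^2\Big)\,.
\end{equation}

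Cremonini, Cveti\v c, Pope and Saha \cite{ccps}, extending their work on a single Maxwell field \cite{emd}, reduced the extremal mass in this theory to a first-order differential equation. In several perturbative and asymptotic regimes they found that non-identical extremal black holes attract for $ab>-1$ and repel for $ab<-1$. Zhou \cite{zhou} then proved this rule for all positive charges, with $a>0>b$. The same threshold had appeared earlier in the work of L\"u, Wang and Zhao \cite{repel}, as the condition for a test particle charged under one field to meet a potential barrier outside a black hole charged under the other.

The rule of \cite{ccps,zhou} concerns extremal black holes, and it concerns a coefficient computed from two separate one-body solutions. In this paper we go to non-zero temperature and to solutions of the nonlinear many-body problem. A non-extremal spherical black hole is labelled by $\vec Q$ and by $c=2TS>0$, where $T$ is the temperature and $S$ the entropy. We establish three results.

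\begin{itemize}
\item[(I)] If $ab\ge-1$, any two such black holes, with charges of any sign, satisfy
\begin{equation}\label{thermal}
F_{12}\le-c_1c_2\,,
\end{equation}
with equality exactly when $\vec Q_1/c_1=\vec Q_2/c_2$.

\item[(II)] For any $a$ and $b$, take $\cN$ spherical black holes without static axisymmetric zero modes, and place them at $z_i=L\hat z_i$ on an axis, with $\hat z_1<\dots<\hat z_\cN$. For large $L$ there is an exact static solution with the same $c_i$ and $\vec Q_i$, whose only singularities are conical struts between the horizons. The tension in the $k$'th strut is
\begin{equation}\label{tension}
\cT_k=\sum_{i\le k<j}\frac{F_{ij}}{(z_j-z_i)^2}+{\cal O}(L^{-5/2})\,.
\end{equation}
At fixed $\vec Q$, zero modes occur for at most a discrete set of values of $c$. They never occur if $ab\ge-1$.

\item[(III)] If $ab<-1$, then for any two non-proportional charge vectors with positive components there are static, asymptotically flat binaries with exactly these charges, at arbitrarily large separation, that are smooth on and outside two non-extremal horizons. Regular static solutions also exist with any number of non-extremal horizons. If $ab\ge-1$, then for given $c_i$, $\vec Q_i$ and $\hat z_i$ and for large $L$, no regular Weyl solution exists with $\cN\ge2$.
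\end{itemize}

Result (III) should be compared with the theorem of Mars and Simon \cite{ms}, by which a non-extremal static electric black hole in the theory with one Maxwell field is connected and spherical, whatever the dilaton coupling. No such theorem can hold for (\ref{lag}) when $ab<-1$, although the matter obeys the dominant energy condition. The closest earlier solution known to us is the balanced electric-magnetic dihole of Chen and Teo \cite{ct}, which is also held up by dilaton repulsion. It relies on the integrability of Kaluza-Klein theory, and it is not static, since its crossed fields carry angular momentum. Static binaries have been found numerically by Herdeiro and Radu \cite{hr} for a scalar with a suitably chosen potential. The solutions here need no potential and no special value of the couplings. We obtain them by the usual gluing strategy of correcting an approximate solution.

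The paper is arranged as follows. Section 2 treats spherical black holes and proves (I). Section 3 constructs the many-body solutions, and section 4 computes their tensions. Section 5 proves (III), and section 6 extends (I) to higher dimensions. The appendices contain the linear estimate, the regularity of the spacetime, and the curvature argument that gives uniqueness for $ab\ge-1$.

\section{Force Between Two Non-extremal Black Holes}

\subsection{The spherical solutions}

Let $I,J=1,2$ label the Maxwell fields, with $a_1=a$ and $a_2=b$. A static electric configuration has the form
\begin{equation}
ds^2=-e^{2U}dt^2+e^{-2U}\hat g_{mn}dx^mdx^n\,,\qquad F^I=d\chi_I\wedge dt\,.
\end{equation}
We define
\begin{equation}
X=(U,\phi)\,,\quad \alpha_0=(1,0)\,,\quad \alpha_I=(1,a_I)\,,\quad N_I=e^{\alpha_I\cdot X}\,,\quad B_{IJ}=\alpha_I\cdot\alpha_J\,,
\end{equation}
so that $B_{12}=1+ab$. With respect to $\hat g$, the field equations are
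\begin{equation}\label{eom}
\Delta X=\sum_I\alpha_IN_I^2|D_I|^2\,,\qquad \nabla\cdot D_I=0\,,\qquad D_I=-N_I^{-2}\nabla\chi_I\,,
\end{equation}
together with $\hat R_{mn}=2\langle\partial_m\Phi,\partial_n\Phi\rangle$. Here $\Phi=(X,\chi_I)$ and $\langle d\Phi,d\Phi\rangle=|dX|^2-\sum_IN_I^{-2}d\chi_I^2$. We set $\Phi=0$ at infinity.

For a spherical black hole, $\hat g$ is the same as for the Schwarzschild solution of mass $c$. The fields depend on the harmonic function $\tau=-\frac1{2c}\log(1-2c/R)$, where $R$ is the Schwarzschild radial coordinate \cite{gm,fgk}. Then $D_I=-Q_I\nabla\tau$, and
\begin{equation}\label{ode}
\ddot X=\sum_I\alpha_I\,q_I^2\,,\qquad q_I\equiv Q_IN_I\,,
\end{equation}
where a dot denotes $d/d\tau$. Write $X=-c\tau\alpha_0+y$. The horizon is regular when $y$ is a smooth function of $e^{-2c\tau}$. If we regard $e^{-c\tau}$ as the radial coordinate on the unit disc, eqn (\ref{ode}) becomes
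\begin{equation}
\Delta_{\rm disc}\,y=c^{-2}\sum_I\alpha_IQ_I^2\,e^{2\alpha_I\cdot y}\,,\qquad y|_{\rm boundary}=0\,.
\end{equation}
This comes from a strictly convex and coercive functional, so it has exactly one solution. The solution is smooth and radial, and by the implicit function theorem it is analytic in $Q_I^2/c^2$. In terms of $\tau$, it attains the minimum in
\begin{equation}\label{W}
W(c,\vec Q)=\min_{y(0)=0}\int_0^\infty\Big(|\dot y|^2+\sum_IQ_I^2\,e^{-2c\tau+2\alpha_I\cdot y}\Big)d\tau\,.
\end{equation}
The function $W$ is homogeneous of degree one. It is concave in the $Q_I^2$, being a minimum of affine functions. It is convex in the $\log|Q_I|$, because the integrand is jointly convex in these variables and $y$.

Define $p_I=\int_0^\infty q_I^2\,d\tau=\frac12Q_I\,\partial W/\partial Q_I$. Integrating eqn (\ref{ode}), and using the constancy of $|\dot X|^2-\sum_Iq_I^2$, gives the known relations (see for example \cite{wl})
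\begin{equation}\label{v}
v\equiv(M,-\Sigma)=-\dot X(0)=c\,\alpha_0+\sum_Ip_I\alpha_I\,,\qquad |v|^2-|\vec Q|^2=c^2\,.
\end{equation}

\subsection{Attraction when $ab\ge-1$}

The shifted function $X(\tau+\tau_0)-X(\tau_0)$ is the black hole with parameters $(c,\vec q(\tau_0))$. Evaluating $p_I$ and $v$ at $(c,\vec q(\tau))$, we therefore have
\begin{equation}\label{flow}
\dot p_I=-q_I^2\,,\qquad \dot q_I=-\ell_Iq_I\,,\qquad \ell_I\equiv\alpha_I\cdot v=c+\sum_JB_{IJ}\,p_J\,.
\end{equation}
The matrix $P_{IJ}=Q_J\,\partial p_I/\partial Q_J$ is symmetric and positive semi-definite, by the convexity of $W$. The chain rule turns eqns (\ref{flow}) into the identity
\begin{equation}\label{Pl}
\sum_JP_{IJ}\,\ell_J=q_I^2\,.
\end{equation}
Applying $q_K\partial/\partial q_K$ to it gives $\dot P=PBP-2\,{\rm diag}(q_I^2)$. The off-diagonal component of this equation is
\begin{equation}
\dot P_{12}=\lambda P_{12}+B_{12}P_{11}P_{22}\,,\qquad \lambda=B_{11}P_{11}+B_{22}P_{22}+B_{12}P_{12}\,.
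\end{equation}
Since $P={\cal O}(q^2)$ decays exponentially in $\tau$, we find
\begin{equation}\label{P12}
P_{12}(c,\vec Q)=-B_{12}\int_0^\infty e^{-\int_0^\tau\lambda}\,P_{11}P_{22}\,d\tau\,.
\end{equation}
Thus when $B_{12}\ge0$, every black hole has $P_{12}\le0$ and $\ell_I\ge c>0$.

Now take a second black hole, with parameters $(c',\vec Q')$. Rescale its charges by the functions $N_I(\tau)$ of the \emph{first} black hole, $q_I'(\tau)=Q_I'N_I(\tau)$, and let $v'$, $\ell_I'$ and $P'$ be evaluated at $(c',\vec q\,'(\tau))$. The function
\begin{equation}
K(\tau)=v\cdot v'-\vec q\cdot\vec q\,'-cc'
\end{equation}
equals $-F_{12}-cc'$ at $\tau=0$, and tends to zero as $\tau\to\infty$. Using $\dot q_I'=-\ell_Iq_I'$, we have
\begin{equation}
-\dot K=\sum_I\ell_I'q_I^2+\sum_{I,J}P'_{IJ}\ell_I\ell_J-2\sum_I\ell_Iq_Iq_I'\,.
\end{equation}
Eliminating $P'_{11}$ and $P'_{22}$ by means of eqn (\ref{Pl}) and integrating, we arrive at
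\begin{equation}\label{squares}
F_{12}+cc'=-\int_0^\infty\bigg[\sum_I\frac{(\ell_I'q_I-\ell_Iq_I')^2}{\ell_I'}
-P_{12}'\,\frac{(\ell_1\ell_2'-\ell_2\ell_1')^2}{\ell_1'\ell_2'}\bigg]d\tau\,.
\end{equation}
The integrand is non-negative for $ab\ge-1$, which proves (\ref{thermal}). Equality requires $\ell_I'Q_I=\ell_IQ_I'$ for all $\tau$, and sending $\tau\to\infty$ gives $c'\vec Q=c\,\vec Q'$. Conversely, this condition implies equality, by homogeneity and eqns (\ref{v}). This establishes (I).

\subsection{Repulsion when $ab<-1$}\label{rep}

We may take $a>0>b$.

\head{Singly charged black holes}

For a black hole charged only under $F^I$, eqns (\ref{v}) give $M=c+p$ and $Q^2=p\,(2c+B_{II}p)$. Define $u$ by $M=p\,e^u$. At fixed $c$, it takes all values in $(0,\infty)$ as $Q$ varies. Two black holes charged under different fields have
\begin{equation}\label{single}
F_{12}=-M_1M_2-ab\,p\,p'=p\,p'\,\big(|ab|-e^{u+u'}\big)\,,
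\end{equation}
where $p'$ and $u'$ refer to the second one. This changes sign at $u+u'=\log|ab|$. In particular, (\ref{thermal}) fails for every $ab<-1$.

\head{General positive charges}

Here we use Theorems II.1 and III.1 of \cite{zhou}. They state that the mass equation of \cite{ccps},
\begin{equation}\label{masseq}
h'^2+h^2=V(x)\equiv e^{2ax}+e^{2bx}\,,
\end{equation}
has exactly one positive $C^2$ solution $h_*$ on the real line, and that $h_*'$ has the sign of $x-x_0$, where $x_0$ is the minimum point of $V$. Moreover, if charges $\kappa\,(e^{ax},e^{bx})$ with $\kappa>0$ are assigned $v=\kappa\,(h_*,h_*')$, then $F_{12}>0$ for non-proportional charges when $ab<-1$. We must check that our black holes approach this branch as $c\to0$.

As $c$ decreases, $W$ increases. It stays bounded, as the trial function $y=-\alpha_0\log(1+\tau)$ shows. Its limit $2M_0(\vec Q)$ is convex in $\log Q_I$ and concave in $Q_I^2$. At each point it is therefore touched by smooth functions from above and from below, and so it is $C^1$. Convexity then implies that the gradients converge, $p_I\to Q_I\,\partial M_0/\partial Q_I$. By eqns (\ref{v}) and homogeneity, $h(x)=M_0(e^{ax},e^{bx})$ is a positive convex $C^1$ solution of eqn (\ref{masseq}), and $v\to(h,h')$ at these charges.

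A positive, convex and monotonic function has $h$ and $h'$ bounded at one end of the line, where $V$ is unbounded. So $h$ has a minimum, at some point $x_1$. Since $V\ge h^2\ge h(x_1)^2=V(x_1)$, we have $x_1=x_0$. For $x>x_0$, both $h$ and $h_*$ solve $h'=\sqrt{V-h^2}$ with the same initial value. The right-hand side decreases with $h$, so the two solutions coincide. The same holds for $x<x_0$.

It follows that for fixed non-proportional positive charges, the analytic function $F_{12}(c_1,c_2)$ is positive near $c_1=c_2=0$. At large $c$ we have $v=c\,\alpha_0+{\cal O}(1/c)$. Hence $F_{12}$ tends to $-\infty$ along every ray in the open quadrant, and along every line of constant $c_1$ or constant $c_2$.

\section{Exact Multi-Black-Hole Solutions}

\subsection{Weyl solutions}\label{weyl}

With axial symmetry we take $\hat g=e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\varphi^2$. Eqns (\ref{eom}) then hold in flat $\mathbb R^3$, and the remaining Einstein equations reduce to the quadrature
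\begin{equation}\label{gamma}
d\gamma=2\rho\,(T_{z\rho}\,dz-T_{zz}\,d\rho)\,,\qquad
T_{mn}=\langle\partial_m\Phi,\partial_n\Phi\rangle-\tfrac12\delta_{mn}\langle\nabla\Phi,\nabla\Phi\rangle\,.
\end{equation}
The $i$'th horizon is the rod $\rho=0$, $|z-z_i|\le c_i$. Let $\tau_i\sim1/r_i$ be the potential of a unit charge spread uniformly on this rod, where $r_i$ is the distance from its centre. We write
\begin{equation}
U_i=-c_i\tau_i\,,\qquad U_0=\sum_iU_i\,,\qquad X=U_0\,\alpha_0+y\,,\qquad e_I=e^{U_0}D_I\,.
\end{equation}

The singular coefficients at the rods are best handled in four dimensions. The Euclidean Schwarzschild metric of mass $c_i$ is
\begin{equation}\label{ES}
e^{2U_i}dt^2+\omega_i\,(d\rho^2+dz^2)+e^{-2U_i}\rho^2d\varphi^2\,,\qquad t\sim t+8\pi c_i\,.
\end{equation}
The factor $\omega_i\ge1$ is bounded except at the ends of the rod, where it grows like the inverse distance. We call the region $r_i<4c_i$ of this smooth manifold the $i$'th \emph{horizon chart}. Its volume element is $\omega_i\,d^3x\,dt$, and its Laplacian on invariant functions is $\omega_i^{-1}\Delta$.

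By a \emph{Weyl solution} with data $(c_i,z_i,\vec Q_i)$ we mean an axisymmetric solution of eqns (\ref{eom}) off the rods with the following properties. The function $y$ and the forms $d\chi_I\wedge dt$ are smooth in each horizon chart, the flux of $D_I$ out of the $i$'th rod is $4\pi Q_{iI}$, and $\Phi\to0$ at infinity.

We show in appendix B that such a solution is asymptotically flat. The function $\gamma$ vanishes on the two infinite segments of the axis, and it takes a constant value $\gamma_k$ between the rods $k$ and $k+1$. This segment is a conical strut \cite{bw}, with tension
\begin{equation}
\cT_k=\tfrac14\big(1-e^{-\gamma_k}\big)\,,
\end{equation}
which is positive when the black holes repel. If all the $\gamma_k$ vanish, the spacetime is smooth on and outside $\cN$ non-extremal horizons.

\subsection{The linearised equations}\label{lin}

Consider the square-integrable axisymmetric vector fields on $\mathbb R^3$ with no $\varphi$ component. Let $\cG$ be the closure of the fields $e^{-U_0}\nabla\xi$, where $\xi$ is smooth, axisymmetric, compactly supported and constant near each rod. Let $\cZ$ be the orthogonal complement of $\cG$. Thus $\epsilon\in\cZ$ means that $e^{-U_0}\epsilon$ is divergence-free, with no flux out of any rod.

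We shall use the fact that $\cG$ also contains $e^{-U_0}\nabla\xi$ whenever $\xi$ is smooth in the horizon charts, constant on each horizon, and obeys $\xi={\cal O}(r^{-1})$ and $\nabla\xi={\cal O}(r^{-2})$ at infinity. Indeed, $\xi$ approaches its horizon value quadratically in the distance. Cutting off at distance $\delta$ from the horizon and at large radius $r$ therefore changes the field by ${\cal O}(\delta)+{\cal O}(r^{-1/2})$ in $L^2$.

Denote the fields of the $i$'th spherical black hole by $y_i$, $N_{iI}$, $\chi_{iI}$ and $D_{iI}=-Q_{iI}\nabla\tau_i$. Our approximate solution is the superposition
\begin{equation}
\bar y=\sum_iy_i\,,\qquad \bar D_I=\sum_iD_{iI}\,,\qquad \bar e_I=e^{U_0}\bar D_I\,,\qquad \bar N_I=\prod_iN_{iI}\,,
\end{equation}
which has the correct fluxes. We look for $y=\bar y+\eta$ and $e_I=\bar e_I+\epsilon_I$, with
\begin{equation}
\Psi=(\eta,\epsilon_1,\epsilon_2)\in H\equiv\dot H^1\oplus\cZ\oplus\cZ\,.
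\end{equation}
Here $\dot H^1$ consists of the axisymmetric $\mathbb R^2$-valued functions in $L^6$ with gradient in $L^2$. Eqns (\ref{eom}) take the form
\begin{equation}\label{weak}
\Delta y=\sum_I\alpha_I\,e^{2\alpha_I\cdot y}|e_I|^2\,,\qquad e^{2\alpha_I\cdot y}e_I\in\cG\,,
\end{equation}
where the second condition supplies the potential $\chi_I$. Writing $\eta_I=\alpha_I\cdot\eta$, their linearisation is the symmetric form
\begin{equation}\label{A}
A(\Psi,\Psi')=\int\Big[\nabla\eta\cdot\nabla\eta'+\sum_Ie^{2\alpha_I\cdot\bar y}\big(\epsilon_I\cdot\epsilon_I'
+2\eta_I\bar e_I\cdot\epsilon_I'+2\eta_I'\bar e_I\cdot\epsilon_I+2\eta_I\eta_I'|\bar e_I|^2\big)\Big]d^3x\,.
\end{equation}

Set $\omega=\omega_i$ in the horizon charts and $\omega=1$ elsewhere, and let $\langle r_i\rangle=1+r_i$. Then
\begin{equation}\label{ebound}
|\bar e_I|\le C\,\omega^{1/2}\sum_i\langle r_i\rangle^{-2}\,.
\end{equation}
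By the Hardy inequality and the Rellich theorem, $\eta\mapsto\eta_I\bar e_I$ is a compact map into $L^2$. As an operator on $H$, the form $A$ is therefore the sum of a positive invertible operator $A_0$, given by the terms without $\bar e_I$, and a compact operator.

For $\cN=1$ the background is exact, and we call the black hole \emph{rigid} if $A$ has no kernel. This is an open condition on $\vec Q/c$. Along a ray $\vec Q/c=\lambda\vec n$ the operator is analytic in $\lambda$, and at $\lambda=0$ it is the identity. The analytic Fredholm theorem \cite{rs} says that an analytic family of operators of the form ``identity plus compact'' that is invertible at one point is invertible outside a discrete set. We apply it to $A_0^{-1}A$. Hence, for fixed $\vec Q$, \emph{the black hole is rigid for all $c$ outside a discrete subset of $(0,\infty)$}. Appendix C shows that it is always rigid if $ab\ge-1$, or if it is singly charged.

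\subsection{Solving the nonlinear equations}

Fix the $c_i$ and $\hat z_i$, and let the charges range over a compact set on which every black hole is rigid. Constants below are uniform in these charges and in $L$, for $L$ large. For vector fields $\epsilon$ and scalar sources $f$ we use the norms
\begin{equation}
\|\epsilon\|_p=\|\omega^{-1/2}\epsilon\|_{L^p(\omega d^3x)}\,,\qquad \|f\|_p=\|\omega^{-1}f\|_{L^p(\omega d^3x)}\,.
\end{equation}
These are equivalent to the natural norms of two-forms and functions in the horizon charts, and $\|\epsilon\|_2$ is the flat $L^2$ norm. Define
\begin{align}
\|\Psi\|_\cX&=\|\nabla\eta\|_2+\sup|\eta|+\sum_I\big(\|\epsilon_I\|_2+\|\epsilon_I\|_6\big)\,,\nonumber\\
\|(f,g)\|_\cY&=\|f\|_{6/5}+\|f\|_3+\sum_I\big(\|g_I\|_2+\|g_I\|_6\big)\,.
\end{align}
We prove in appendix A that the linear problem
\begin{equation}\label{linprob}
A(\Psi,\Psi')=\int\Big(f\cdot\eta'+\sum_Ig_I\cdot\epsilon_I'\Big)d^3x\qquad\hbox{for all }\Psi'\in H
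\end{equation}
has a unique solution $\Psi={\cal S}(f,g)$, and that
\begin{equation}\label{linest}
\|\Psi\|_\cX\le C\,\|(f,g)\|_\cY\,.
\end{equation}

Next we estimate the error made by the superposition. Let $\vartheta_k$ be a fixed cutoff function, supported in the $k$'th horizon chart and equal to 1 near the rod. The potential
\begin{equation}
\bar\chi_I=\sum_i\Big[\chi_{iI}-\sum_{k\ne i}\vartheta_k\,\big(\chi_{iI}-\chi_{iI}(z_k)\big)\Big]
\end{equation}
is constant on every horizon, so $e^{-U_0}\nabla\bar\chi_I\in\cG$. The errors in eqns (\ref{weak}) are therefore represented by
\begin{equation}
f^0=\sum_I\alpha_I\Big(\bar N_I^2|\bar D_I|^2-\sum_iN_{iI}^2|D_{iI}|^2\Big)\,,\qquad
g^0_I=e^{-U_0}\big(\bar N_I^2\bar D_I+\nabla\bar\chi_I\big)\,.
\end{equation}
We have $N_{kI}^2-1={\cal O}(\langle r_k\rangle^{-1})$. In the $k$'th chart, $D_{iI}$ and $\chi_{iI}-\chi_{iI}(z_k)$ are ${\cal O}(L^{-2})$ for $i\ne k$. Hence
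\begin{equation}
\frac{|f^0|}{\omega}\le C\sum_{i\ne k}\Big(\langle r_i\rangle^{-4}\langle r_k\rangle^{-1}+\langle r_i\rangle^{-2}\langle r_k\rangle^{-2}\Big)\,,\qquad
\frac{|g^0_I|}{\omega^{1/2}}\le C\sum_{i\ne k}\langle r_i\rangle^{-2}\langle r_k\rangle^{-1}\,.
\end{equation}
Integrating separately over the regions $r_i<r_k$ and $r_k<r_i$ gives $\|(f^0,g^0)\|_\cY\le C/L$.

The terms of second and higher order in $\Psi$ form a source $n(\Psi)$. Up to factors that are smooth functions of $\eta$ and $\bar y$, its $f$ component consists of terms $\eta^2|\bar e|^2$, $\eta\,\bar e\cdot\epsilon$ and $|\epsilon|^2$, and its $g$ components consist of terms $\eta^2\bar e$ and $\eta\,\epsilon$. Since $\|\bar e_I\|_2+\|\bar e_I\|_6\le C$, H\"older's inequality gives
\begin{equation}
\|n(\Psi)-n(\Psi')\|_\cY\le C\,\big(\|\Psi\|_\cX+\|\Psi'\|_\cX\big)\,\|\Psi-\Psi'\|_\cX
\end{equation}
on the unit ball. Eqns (\ref{weak}) are equivalent to $\Psi=-{\cal S}\big((f^0,g^0)+n(\Psi)\big)$. For large $L$ the right-hand side is a contraction of a ball of radius $C'/L$, and so there is a solution with
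\begin{equation}\label{small}
\|\Psi\|_\cX\le C'/L\,.
\end{equation}
The function spaces do not depend on the charges, and the contraction depends on them continuously. Thus at fixed $L$ the solution is continuous in the charges. The regularity statements in appendix A show that it is a Weyl solution.

\section{The Tension in the Struts}

Integrating eqn (\ref{gamma}) along a semicircle around the $i$'th rod gives
\begin{equation}\label{flux}
\gamma_i-\gamma_{i-1}=\frac1\pi\oint T_{zm}\,n^m\,dS\,,\qquad \gamma_0=\gamma_\cN=0\,,
\end{equation}
for any sphere about $z_i$ that encloses this rod alone. We average the identity over the spheres in the shell $\nu L<r_i<2\nu L$, where $\nu=\frac14\min_k(\hat z_{k+1}-\hat z_k)$. The result is a volume integral, divided by $\pi\nu L$. This shows in particular that the $\gamma_k$ are continuous in the charges.

The tensor $T_{mn}$ is quadratic in $\nabla X$ and $N_ID_I$. In the shell,
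\begin{equation}
\nabla X=-\sum_kv_k\nabla\frac1{r_k}+\dots\,,\qquad N_ID_I=-\sum_kQ_{kI}\nabla\frac1{r_k}+\dots\,.
\end{equation}
The displayed terms have $L^2$ norm ${\cal O}(L^{-1/2})$ there. By eqn (\ref{small}), the omitted terms have $L^2$ norm ${\cal O}(L^{-1})$. They therefore change the averaged flux by ${\cal O}(L^{-1}\cdot L^{-1/2}\cdot L^{-1})$.

For the displayed terms we use $\partial^mT_{zm}=\langle\Delta\Phi,\partial_z\Phi\rangle$, with the inner product taken at $\Phi=0$, and $\Delta r_i^{-1}=-4\pi\delta^3$. The self-interaction of the $i$'th centre gives no flux, by symmetry. Since $F_{ik}=\vec Q_i\cdot\vec Q_k-v_i\cdot v_k$, we obtain
\begin{equation}
\gamma_i-\gamma_{i-1}=4\sum_{k\ne i}F_{ik}\,\frac{{\rm sgn}(z_k-z_i)}{(z_k-z_i)^2}+{\cal O}(L^{-5/2})\,.
\end{equation}
When this is summed over the black holes below a given strut, the forces among them cancel in pairs. As $\cT_k=\frac14\gamma_k+{\cal O}(\gamma_k^2)$, we arrive at eqn (\ref{tension}), uniformly on the compact set of charges. This completes the proof of (II).

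\section{Black Holes in Static Equilibrium}

\subsection{Binaries when $ab<-1$}

Fix non-proportional charge vectors $\vec Q_1$ and $\vec Q_2$ with positive components. By section \ref{lin}, the points $(c_1,c_2)$ at which either black hole fails to be rigid lie on countably many horizontal and vertical lines. By section \ref{rep}, $F_{12}(c_1,c_2)$ is analytic and does not vanish identically on any of these lines. It thus has only countably many zeros on them, and we can choose a ray from the origin that avoids all such zeros.

On this ray $F_{12}$ starts out positive and ends up negative. It therefore changes sign at an isolated zero $(c_1,c_2)$, where both black holes are rigid. Keep these $c_i$ fixed, and consider the charges $\lambda\vec Q_i$. By homogeneity,
\begin{equation}
F_{12}(c_1,c_2;\lambda\vec Q_1,\lambda\vec Q_2)=\lambda^2F_{12}(c_1/\lambda,c_2/\lambda;\vec Q_1,\vec Q_2)\,.
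\end{equation}
So there is a closed interval around $\lambda=1$ on which both black holes are rigid, and at whose ends $F_{12}$ has opposite signs.

For every sufficiently large $L$, eqn (\ref{tension}) shows that the exact tension also has opposite signs at the ends. Being continuous, it vanishes at some $\lambda$ in the interval. Rescaling all lengths by $1/\lambda$ gives a regular static binary with charges exactly $\vec Q_1$ and $\vec Q_2$, and coordinate separation $L(\hat z_2-\hat z_1)/\lambda$.

The singly charged case is more explicit. Choose any $c_1$ and $c_2$, and any $u\in(0,\log|ab|)$ for the first black hole. By eqn (\ref{single}) and the same continuity argument, for every sufficiently large $L$ there is an equilibrium with
\begin{equation}\label{balance}
u'=\log|ab|-u+{\cal O}(L^{-1/2})\,.
\end{equation}
These black holes are charged under different fields, and it is the dilaton that holds them apart. For $a=-b=\sqrt3$, eqn (\ref{balance}) reduces at leading order to the large-separation balance condition of the rotating dihole in \cite{ct}.

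\subsection{Any number of black holes}

Let the $i$'th black hole be charged under $F^1$ alone for odd $i$, and under $F^2$ alone for even $i$. All of them are rigid. With a large parameter $\Lambda$, we take
\begin{equation}
c_i=\Lambda^i\,,\qquad \hat z_{i+1}-\hat z_i=\Lambda^i\,.
\end{equation}
Describe the charges by the parameters $u_i$ of section \ref{rep}, so that the quantity $p$ for the $i$'th black hole is $p_{(i)}=c_i/(e^{u_i}-1)$. Set $u_1=u_*\equiv\frac12\log|ab|$, and use as variables
\begin{equation}
t_k=u_k+u_{k+1}-2u_*\,,\qquad |t_k|\le u_*/\cN\,,\qquad k=1,\dots,\cN-1\,.
\end{equation}
On this cube $u_*/\cN\le u_i\le2u_*$. Hence $p_{(i)}$ is comparable to $\Lambda^i$, and $|F_{ij}|\le C\Lambda^{i+j}$, with constants independent of $\Lambda$.

For $i<j$ we have $\hat z_j-\hat z_i\ge\Lambda^{j-1}$, so the pair $(i,j)$ contributes ${\cal O}(\Lambda^{i-j+2}L^{-2})$ to eqn (\ref{tension}). On the other hand, $p_{(k)}p_{(k+1)}/(z_{k+1}-z_k)^2$ is comparable to $\Lambda L^{-2}$. Using eqn (\ref{single}) for the neighbouring pair, we get
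\begin{equation}
\frac{(z_{k+1}-z_k)^2}{p_{(k)}\,p_{(k+1)}}\,\cT_k=|ab|\,\big(1-e^{t_k}\big)+{\cal O}(\Lambda^{-1})+{\cal O}_\Lambda(L^{-1/2})\,.
\end{equation}
Choose first $\Lambda$ and then $L$ large. Each $\cT_k$ is then positive on the face $t_k=-u_*/\cN$ and negative on the opposite face. By the Poincar\'e-Miranda theorem, continuous functions with this property have a common zero in the cube. This gives a regular static solution with $\cN$ non-extremal horizons.

\subsection{Absence of distant equilibria when $ab\ge-1$}

In this range every spherical black hole is rigid, and a Weyl solution is uniquely determined by its data (appendix C). For given $c_i$, $\vec Q_i$ and $\hat z_i$, and large $L$, the only Weyl solution is therefore the one that we have constructed. Eqns (\ref{thermal}) and (\ref{tension}) give
\begin{equation}
\cT_k\le-\sum_{i\le k<j}\frac{c_ic_j}{(z_j-z_i)^2}+{\cal O}(L^{-5/2})<0\,.
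\end{equation}
Every strut is under compression, and none can be removed. This completes the proof of (III).

\section{Generalization to Higher Dimensions}

Result (I) holds in any dimension $D=d+1\ge4$, by the rescaling that was used for extremal black holes in \cite{ccps}. For the metric $-e^{2U}dt^2+e^{-2U/(d-2)}\hat g$, the reduced Lagrangian is
\begin{equation}
\hat R-2\beta^2(\partial U)^2-2(\partial\phi)^2+2\sum_Ie^{-2U-2a_I\phi}(\partial\chi_I)^2\,,\qquad \beta^2=\frac{d-1}{2(d-2)}\,.
\end{equation}
In terms of $\phi/\beta$ and $\chi_I/\beta$, the radial equation is again (\ref{ode}), with couplings $\beta a_I$ and charges $Q_I/\beta$. Now $e^{-2c\tau}=1-\mu/R^{d-2}$, with $c=\frac12(d-2)\mu$. In the normalisations of \cite{ccps} we have $v=\big((d-2)M,-\Sigma/\beta\big)$. Multiplying (\ref{thermal}) by $\beta^2$, we find that for $ab\ge-2(d-2)/(d-1)$,
\begin{equation}
\vec Q_1\cdot\vec Q_2-\tfrac12(d-1)(d-2)M_1M_2-\Sigma_1\Sigma_2\le-\tfrac18(d-1)(d-2)\,\mu_1\mu_2\,.
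\end{equation}
The left-hand side is the long-range force coefficient. Equality holds exactly when $\vec Q_1/\mu_1=\vec Q_2/\mu_2$. For smaller values of $ab$, the force changes sign with temperature as in section \ref{rep}.

\section{Conclusions}

The locus $ab=-1$ was identified in \cite{ccps} as the place where the force between extremal black holes cancels. We have shown that it is also the boundary for the existence of widely separated static Weyl equilibria at non-zero temperature. For $ab\ge-1$, two distant black holes attract at least as strongly as two Schwarzschild black holes of masses $2T_iS_i$. For $ab<-1$, black holes that would repel at extremality can be heated until they balance, and the balance is realised by a smooth solution of the full field equations. Appendix C gives the threshold a geometric meaning: $-(1+ab)$ is a sectional curvature of the target space of the axisymmetric problem.

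Our many-body results are confined to four dimensions and to large separation. We have not excluded equilibria at short distance, or without axial symmetry, when $ab>-1$. It would be interesting to settle this, and to follow the balanced families for $ab<-1$ inwards until the horizons approach each other. Equilibria in higher dimensions would require a construction that does not use Weyl coordinates. We have also left aside the stability of the solutions.

\appendix

\section{The Linear Estimate}

\subsection{Uniform invertibility on $H$}

We claim that $\|A\Psi\|_H\ge\delta\,\|\Psi\|_H$ for large $L$, with $\delta>0$ fixed. If not, there is a sequence with $L\to\infty$, convergent charges, $\|\Psi_n\|_H=1$ and $\|A\Psi_n\|_H\to0$. Translate the $i$'th rod to the origin and pass to a weak limit $\Psi^{(i)}$. This lies in the space $H$ for that rod alone, since any test function $\xi$ for one rod is admissible for $\cN$ rods when $L$ is large.

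Let $(\eta',\epsilon_I')$ belong to the one-rod space, with $\eta'$ smooth and compactly supported. The fields $e^{U_0-U_i}\epsilon_I'$ lie in $\cZ$ for $\cN$ rods, and they converge to $\epsilon_I'$ in $L^2$ by dominated convergence. Testing $A\Psi_n$ against $(\eta',e^{U_0-U_i}\epsilon_I')$ and taking the limit shows that $\Psi^{(i)}$ is a zero mode of the $i$'th black hole. By rigidity it vanishes.

Now use eqn (\ref{ebound}). On the balls $r_i<r_*$, the Rellich theorem gives $\eta_n\bar e_I\to0$ in $L^2$. Outside these balls, the Hardy inequality bounds the $L^2$ norm by $C/r_*$. So $\eta_n\bar e_I\to0$ in $L^2(\mathbb R^3)$, and hence $A_0(\Psi_n,\Psi_n)\to0$. This is impossible, since $\bar y$ is uniformly bounded. The claim follows, and as $A$ is self-adjoint it is invertible.

The right-hand side of eqn (\ref{linprob}) is at most $C\|(f,g)\|_\cY\|\Psi'\|_H$. Outside the horizon charts this follows from the Sobolev inequality. Inside them it follows from $\|f\|_2\le\|f\|_{6/5}+\|f\|_3$ and the Hardy inequality. Thus $\|\Psi\|_H\le C\|(f,g)\|_\cY$.

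\subsection{Local estimates and smoothness}

Cover space by the horizon charts and by balls of fixed size, with bounded overlap. We give each ball a flat time circle, so that all charts are four-dimensional. To a vector field $s$ we associate the two-form $G[s]=\iota_{e^{-U_0}s}\,d^3x$. Let $\kappa=e^{2(U_0-U_i)}$ in the $i$'th horizon chart and $\kappa=e^{2U_0}$ in a ball. This function is smooth and positive, with uniform bounds. From the metric (\ref{ES}),
\begin{equation}
|G[s]|=\kappa^{-1/2}\omega^{-1/2}|s|\,,\qquad \kappa\,{*G[s]}=\pm\, e^{U_0}s_m\,dx^m\wedge dt\,.
\end{equation}

If $s\in\cG$, then $\kappa\,{*G[s]}$ is weakly closed, being an $L^2$ limit of smooth closed forms $d\xi\wedge dt$. If $s\in\cZ$, then $G[s]$ is weakly closed. To see this in a horizon chart, average a test one-form over $t$ and $\varphi$. Only its $t$ component $\xi$ contributes, and $\xi$ is smooth and vanishes on the horizon. The pairing is then proportional to $\int s\cdot e^{-U_0}\nabla\xi$, which is zero by section \ref{lin}.

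With $m_I=e^{2\alpha_I\cdot\bar y}$, eqn (\ref{linprob}) therefore implies that in every chart
\begin{gather}
dG[\epsilon_I]=0\,,\qquad d\big(\kappa\,m_I\,{*G[\epsilon_I]}\big)=d\big(\kappa\,{*G[g_I-2m_I\eta_I\bar e_I]}\big)\,,\label{hodge}\\
\omega^{-1}\Delta\eta=\omega^{-1}\Big(2\sum_I\alpha_Im_I\big(\eta_I|\bar e_I|^2+\bar e_I\cdot\epsilon_I\big)-f\Big)\,.\label{poisson}
\end{gather}
These are elliptic systems with smooth, uniformly controlled coefficients, to which the interior $L^p$ estimates apply \cite{morrey}. In four dimensions $\eta\in H^1\subset L^4$ locally. Eqns (\ref{hodge}) then bound $\epsilon_I$ in $L^4$, and eqn (\ref{poisson}) bounds $\eta$ in $W^{2,3}\subset C^{0,2/3}$, uniformly over the charts. This bounds $\sup|\eta|$. Finally, we apply the $L^6$ estimate to eqns (\ref{hodge}) and sum its sixth power over the charts. This gives
\begin{equation}
\|\epsilon_I\|_6\le C\big(\|\epsilon_I\|_2+\|g_I\|_6+\sup|\eta|\,\|\bar e_I\|_6\big)\,,
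\end{equation}
which completes the proof of (\ref{linest}).

For a solution of the nonlinear problem, $y$ is thus uniformly H\"older continuous, and the forms $G[e_I]$ and $\kappa\,e^{2\alpha_I\cdot y}{*G[e_I]}$ are closed. Applying the Schauder estimates alternately to these equations and to the equation for $y$ shows that $y$ and $d\chi_I\wedge dt$ are smooth in every chart. The same holds for zero modes. The functions $y$ and $\chi_I$ lie in $L^6$, since $e^{-U_0}\ge1$, and they are uniformly continuous outside a ball. Hence $\Phi\to0$ at infinity.

\section{Regularity of the Spacetime}

\subsection{Infinity}

Outside a large ball, eqns (\ref{eom}) imply $|\Delta\Phi|\le C|\nabla\Phi|^2$, with Euclidean norms. Once $|\Phi|\le\frac12$, the functions $\pm\Phi^A+C|\Phi|^2$ are subharmonic for each component $\Phi^A$. They tend to zero, so comparison with a multiple of $1/r$ gives $\Phi={\cal O}(r^{-1})$. The interior estimates for small solutions, applied on balls of radius $r/2$, give $\nabla^k\Phi={\cal O}(r^{-1-k})$.

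Thus $\Delta\Phi={\cal O}(r^{-4})$, and $\Phi$ is a multiple of $1/r$ up to ${\cal O}(r^{-2}\log r)$. By eqn (\ref{gamma}), $d\gamma={\cal O}(r^{-3})$, and $\gamma$ is constant on each segment of the axis. Normalising $\gamma$ to vanish at infinity makes it vanish on both infinite segments, and the metric is asymptotically flat. Away from the rods, the axis is smooth wherever $\gamma=0$.

\subsection{The horizons}

We follow the description of distorted horizons in \cite{gh}. Near the $i$'th rod, drop the label on $c_i$ and write
\begin{equation}
z-z_i+{\rm i}\rho=c\cosh\zeta\,,\qquad \zeta=\sigma+{\rm i}\theta\,,\qquad e^{U_i}=\tanh\tfrac12\sigma\,.
\end{equation}
Invariant functions are smooth in the horizon chart precisely when they are smooth in $(\cosh\sigma,\cos\theta)$. Equivalently, they extend to smooth functions of $(\sigma,\theta)$ that are even about $\sigma=0$ and about $\theta=0,\pi$.

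Let $\hat U=U-U_i$, and let $\hat\gamma$ be $\gamma$ minus its value for the $i$'th Schwarzschild solution. The functions $\hat U$ and $\phi$ are smooth. Since $d\chi_I\wedge dt$ is smooth and $\partial_t$ vanishes on the horizon, $\chi_I$ is a constant plus $\sigma^2$ times a smooth function. With $\partial=\partial_\zeta$, it follows that $E=(\partial\hat U)^2+(\partial\phi)^2-\sum_IN_I^{-2}(\partial\chi_I)^2$ is smooth in $(\sigma,\theta)$.

Eqn (\ref{gamma}) can be written as $\partial\gamma\,\partial\rho=\rho\,\langle\partial\Phi,\partial\Phi\rangle$, which gives
\begin{equation}\label{ghat}
\partial\hat\gamma=\frac{2{\rm i}\,\sin\theta}{\sinh\zeta}\,\big(\partial\hat U+E\sinh\sigma\big)\,.
\end{equation}
Thus $\hat\gamma$ extends by even reflection to a function that is smooth away from the poles $\zeta=0,{\rm i}\pi$. Its gradient is bounded near the poles, because $|\sin\theta|\le|\sinh\zeta|$. The field equations also imply $(\partial_\sigma^2+\partial_\theta^2)\gamma=-\langle\partial_\sigma\Phi,\partial_\sigma\Phi\rangle-\langle\partial_\theta\Phi,\partial_\theta\Phi\rangle$. After the Schwarzschild part is subtracted, the right-hand side is $-2\,\partial_\sigma\hat U/\sinh\sigma$ plus smooth terms, and so it is smooth. The singularities at the poles are therefore removable, and $\hat\gamma$ is smooth in the horizon chart.

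At $\sigma=0$, eqn (\ref{ghat}) shows that $\hat\gamma-2\hat U$ equals a constant $k_H$. With $R=c\,(1+\cosh\sigma)$, the metric is
\begin{equation}
ds^2=-e^{2\hat U}\Big(1-\frac{2c}R\Big)dt^2+e^{2\hat\gamma-2\hat U}\Big(\frac{dR^2}{1-2c/R}+R^2d\theta^2\Big)+e^{-2\hat U}R^2\sin^2\theta\,d\varphi^2\,.
\end{equation}
After the substitution $t=e^{k_H}t'$, its $(t',R)$ part is a smooth positive multiple of the Schwarzschild one, plus a smooth multiple of $dR^2$. In Kruskal coordinates the metric, the dilaton and the field strengths are therefore smooth up to and including a bifurcate Killing horizon. The surface gravity is $e^{-k_H}/(4c)$ and the area is $16\pi c^2e^{k_H}$, so that $2TS=c$. The angular part is smooth at $\theta=0,\pi$ exactly when $\gamma$ vanishes on the two adjacent segments of the axis.

\section{Curvature, Uniqueness and Zero Modes}

The argument of this appendix is the one used by Weinstein for the Einstein-Maxwell equations \cite{wein}. Write $D_I=\nabla\psi_I\times\nabla\varphi$ and $Y=\alpha_0\log\rho-X$. Away from the axis, eqns (\ref{eom}) say that $(Y,\psi_I)$ is a harmonic map into $\mathbb R^4$ with the complete metric
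\begin{equation}\label{target}
|dY|^2+\sum_Ie^{-2\alpha_I\cdot Y}d\psi_I^2\,.
\end{equation}
For two vectors with orthonormal components $(s,s_I)$ and $(t,t_I)$, where $s,t\in\mathbb R^2$, the curvature form of this warped product is
\begin{equation}
-\sum_I\big(t_I\,\alpha_I\cdot s-s_I\,\alpha_I\cdot t\big)^2-(1+ab)\,(s_1t_2-s_2t_1)^2\,.
\end{equation}
The sectional curvature is thus non-positive exactly when $ab\ge-1$. In that case the squared distance between two harmonic maps is subharmonic, and so is the squared norm of a Jacobi field \cite{sy,wein}.

\head{Uniqueness}

Take two Weyl solutions with the same data. Their fluxes agree, so we can arrange that the differences $\delta\psi_I$ vanish on every segment of the axis. The distance between the two maps is at most
\begin{equation}\label{dist}
|\delta y|+\sum_IN_I\,|\delta\psi_I|/\rho\,.
\end{equation}
Near a rod, $N_I/\rho={\cal O}(1/\sin\theta)$, while $\delta\psi_I={\cal O}(\sin^2\theta)$ because $d\psi_I\wedge d\varphi$ is bounded in the horizon chart. Near the rest of the axis, $\delta\psi_I={\cal O}(\rho^2)$. At infinity, (\ref{dist}) is ${\cal O}(1/r)$ by appendix B.

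The squared distance is therefore a bounded subharmonic function off the axis that tends to zero at infinity. A line in $\mathbb R^3$ has zero capacity, so the maximum principle applies and the distance vanishes.

\head{Rigidity}

A zero mode $(\eta,\epsilon_I)$ of a spherical black hole is a Jacobi field. Its norm is bounded by (\ref{dist}), with $\delta y=\eta$ and with $\delta\psi_I$ the stream function of $e^{-U_0}\epsilon_I$. The mode is smooth in the horizon chart and carries no flux, so the same bounds hold near the rod and the axis. At infinity, we rescale the interior estimates of appendix A to annuli of radius $r$. Since $\eta\in L^6$ and $\epsilon_I\in L^2$, this gives $\eta={\cal O}(r^{-1/2})$ and $\epsilon_I={\cal O}(r^{-3/2})$, and hence $\delta\psi_I/\rho={\cal O}(r^{-1/2})$. For $ab\ge-1$, the maximum principle again forces the mode to vanish.

Finally, let the couplings be arbitrary and let the black hole be singly charged, say with $Q_2=0$. Then $\bar e_2=0$, and testing eqn (\ref{A}) against $(0,0,\epsilon_2)$ gives $\epsilon_2=0$. What remains is a Jacobi field for the metric (\ref{target}) with $\psi_2$ omitted. That metric has non-positive curvature for all couplings, so this mode vanishes as well.

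\end{document}
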